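\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Positivity Criteria for Eta-Quotients and Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(q)=\prod_{n\ge1}(1-q^n)$, and call a $q$-series positive if it has no negative coefficient. Berkovich and Yesilyurt derived inequalities for $7$-cores from decompositions into positive eta-quotients. We ask which eta-quotients are positive. We give necessary and sufficient conditions for a holomorphic modular form to have a positive power. At every level, we show that almost all eta-quotients satisfying the obvious necessary condition $|F(q)|\le F(|q|)$ are themselves positive. We prove that the positive eta-quotients of level $N>1$ are finitely generated under multiplication if and only if $N$ is a prime power or a product of two primes. Finally, once $m$ exceeds an absolute constant, the quotient
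\[
\frac{E(q^{d_1})\cdots E(q^{d_r})}{E^m(q)}\qquad(d_i\ge2)
\]
is positive if and only if $1/d_1+\dots+1/d_r\le m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=e^{2\pi i\tau}$, where $\tau=x+iy$ and $y>0$, and put $E(q):=\prod_{n\ge1}(1-q^n)$. An eta-quotient of level $N$ is a product
\begin{equation}\label{etaq}
F(q)=\prod_{d\mid N}E^{\delta_d}(q^d),\qquad \delta_d\in\mathbb Z.
\end{equation}
We do not require $N$ to be minimal. As in \cite{BY}, a series with no negative coefficient is called \emph{positive}, and these series form the set $P[q]$. The basic example is the generating function for $t$-cores \cite{GKS},
\begin{equation}
C_t(q):=\frac{E^t(q^t)}{E(q)}.
\end{equation}
By a theorem of Granville and Ono \cite{GO}, none of its coefficients vanishes when $t\ge4$.

Berkovich and Garvan \cite{BG} showed that, for odd $t$, the $t$-cores of extreme BG-rank are also counted by positive eta-quotients. Berkovich and Yesilyurt \cite{BY} wrote the remaining generating functions for $t=7$ as sums of positive eta-quotients, and read off inequalities for $7$-cores. Their conjectures were taken up in \cite{BJ} and \cite{Kim}. This method depends on a supply of positive eta-quotients, and so leads to the problem of describing all of them.

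The same problem arose in Saito's work on elliptic root systems \cite{Sa}. His positivity conjectures were proved by Ibukiyama \cite{I} in special cases, and then by Berkovich and Garvan \cite{BG2} and by Yasuda \cite{Y}. Further families are given in \cite[\S4]{BG2}; for instance,
\begin{equation}\label{bgex}
\frac{E(q^s)E(q^t)E^{st-s-t}(q^{st})}{E(q)}\in P[q].
\end{equation}
For holomorphic forms of level one, Jenkins and Rouse \cite{JR} bounded the number of coefficients that must be inspected to decide positivity. We know of no earlier criterion for eta-quotients of arbitrary level.

Every $F\in P[q]$ that converges in the unit disc satisfies
\begin{equation}\label{weak}
|F(q)|\le F(|q|)\qquad(|q|<1).
\end{equation}
Our theme is that, for modular forms, \eqref{weak} is almost sufficient.

By a \emph{modular series} we mean a nonconstant series $F(q)=1+\sum_{n\ge1}a(n)q^n$ with real coefficients such that, for some rational $\kappa$, the function $f(\tau)=q^\kappa F(q)$ is a modular form of weight $k\in\frac12\mathbb Z$ on a congruence subgroup. We allow poles at the cusps and nowhere else. If $f$ has no poles, we say that $F$ is \emph{holomorphic}. Every nonconstant eta-quotient is a modular series. We call $F$ \emph{primitive} if it is not a series in $q^d$ for any $d>1$; this normalization loses nothing. Let $S(F)$ be the additive monoid generated by the integers $n\ge1$ with $a(n)\ne0$. All powers $F^m$ below have integer exponent $m\ge1$.

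\begin{theorem}\label{main}
Let $F$ be a primitive modular series, and consider the following conditions.
\begin{enumerate}
\item[(I)] Every $n$ with $a(n)<0$ is a sum of integers $j\ge1$ with $a(j)>0$.
\item[(II)] $|F(q)|<F(|q|)$ whenever $|q|<1$ and $q\notin[0,1)$.
\item[(III)] $\lim_{r\to1^-}|F(r\zeta)/F(r)|<1$ for every root of unity $\zeta\ne1$.
\end{enumerate}
If all three hold, then for all large $m$ we have $F^m\in P[q]$, and the coefficient of $q^n$ in $F^m$ is nonzero exactly when $n\in S(F)$.

Conversely, suppose that some power of $F$ is positive. Then \textup{(I)} and \textup{(II)} hold. So does \textup{(III)} if $F$ is holomorphic, or if $F$ is an eta-quotient for which no prime $p$ satisfies
\begin{equation}\label{tie}
\sum_{p\nmid d}\delta_d=\sum_{p\nmid d}\frac{\delta_d}{d}=0.
\end{equation}
\end{theorem}

Thus a primitive holomorphic modular series has a positive power if and only if (I)--(III) hold. The next three theorems give information about the positive eta-quotients themselves.

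\begin{theorem}\label{dens}
Let $N>1$ have $\nu$ divisors. Among the eta-quotients of level $N$ that satisfy \eqref{weak} and $\max|\delta_d|\le X$, the proportion of positive ones tends to $1$ as $X\to\infty$. Their number is asymptotic to a positive constant times $X^\nu$. The same is true of holomorphic eta-quotients, with $X^{\nu-1}$ in place of $X^\nu$.
\end{theorem}

There are only finitely many irreducible holomorphic eta-quotients of a given level \cite{Bh}. One might likewise hope for a finite list of building blocks for the positive ones. We determine exactly when such a list exists. For $F$ as in \eqref{etaq}, put
\begin{equation}\label{wdef}
w(c):=\sum_{d\mid N}\frac{\gcd(c,d)^2}{d}\,\delta_d .
\end{equation}

\begin{theorem}\label{fg}
For $N>1$ the following are equivalent.
\begin{enumerate}
\item[(i)] The positive eta-quotients of level $N$ form a finitely generated monoid under multiplication.
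\item[(ii)] The same is true of the holomorphic positive eta-quotients of level $N$.
\item[(iii)] $N$ is a prime power or a product of two distinct primes.
\end{enumerate}
At these levels, $F$ has a positive power if and only if
\begin{equation}\label{lin}
\delta_1\le0,\qquad w(1)\le0,\qquad w(c)\ge c^2w(1)\quad\text{for all }c\mid N.
\end{equation}
At every other level $N>1$, and for every $M$, there is a holomorphic eta-quotient $F$ such that all large powers of $F$ are positive but none of $F,F^2,\dots,F^M$ is.
\end{theorem}

The last assertion shows that powers cannot be avoided in Theorem \ref{main}, and that the exponent cannot in general be bounded in terms of the level. For quotients of the same shape as $C_t$, however, there is an exact criterion that does not involve the level at all.

\begin{theorem}\label{kraft}
There is an absolute constant $m_0$ such that, for all integers $m\ge m_0$, $r\ge1$ and $d_1,\dots,d_r\ge2$,
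\begin{equation}\label{kr}
\frac{E(q^{d_1})\cdots E(q^{d_r})}{E^m(q)}\in P[q]
\quad\Longleftrightarrow\quad
\frac1{d_1}+\dots+\frac1{d_r}\le m.
\end{equation}
When these conditions hold, no coefficient vanishes.
\end{theorem}

The $d_i$ need not be distinct. The powers of $C_t$, and those of \eqref{bgex} with $s,t\ge2$, are cases of equality in \eqref{kr}.

Theorem \ref{main} is modeled on results for polynomials due to De Angelis \cite{DA} (see also \cite{BE}) and to Michelen and Sahasrabudhe \cite{MS}. Conditions (I) and (II) are the one-sided covering property and the strong positivity of \cite{MS}. De Angelis also treated the coefficient of $q^n$ in the $m$th power of a power series when $n/m$ stays in a compact range, and Lemma \ref{saddle} is a form of the standard saddle point argument used in these papers. The new difficulty is that $n/m$ is unbounded, so that the saddle point approaches a natural boundary. For the series $C_t$, Tyler \cite{T} carried out a saddle point analysis uniform in $t$ in his proof of Stanton's conjecture. Lemma \ref{unif} is close to his estimates.

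Section 2 collects the facts that we need about cusps. Section 3 contains four lemmas, two on general power series and two on $C_t$. Theorem \ref{main} is proved in Section 4, Theorems \ref{dens} and \ref{fg} in Section 5, and Theorem \ref{kraft} in Section 6.

\section{Expansions at the Cusps}

Let $F$ be analytic in the unit disc, with real coefficients and with $F(r)>0$ for $0\le r<1$. We write
\[
L(z):=\log F(e^{-2\pi z}),\qquad R(\tau):=\frac{|F(q)|}{F(|q|)},\qquad v(\tau):=-\log R(\tau),
\]
where $L$ is real on the positive axis. Near $x=0$,
\begin{equation}\label{vL}
v(x+iy)=L(y)-\Re L(y-ix)=\tfrac12L''(y)x^2+O_y(x^4).
\end{equation}
Condition \eqref{weak} says that $v\ge0$. A subscript on $L$ or $v$ indicates the series in question, and the subscript $t$ refers to $C_t$. The distance from $x$ to $\mathbb Z$ is $\|x\|$, and the coefficient of $q^n$ in $F^m$ is $a^{(m)}(n)$.

Given $\tau$ and a reduced fraction $h/c$ with $c\ge1$, define $u$ and $W$ by
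\[
x=\frac hc+uy,\qquad W=c^2(1+u^2).
\]
An element of $SL_2(\mathbb Z)$ that sends $h/c$ to $\infty$ sends $\tau$ to a point with imaginary part $y/|c\tau-h|^2=1/(Wy)$. When $y<\sqrt3/2$ and no fraction is specified, we take one that minimizes $W$. Then $1/(Wy)$ is the largest imaginary part in the orbit of $\tau$, so that $Wy\le2/\sqrt3$. With this choice,
\begin{equation}\label{Wint}
\int_{-1/2}^{1/2}W^{-3/2}\,dx\le\sum_{c\ge1}c\cdot\frac{y}{c^3}\int_{-\infty}^\infty\frac{du}{(1+u^2)^{3/2}}\ll y.
\end{equation}

Now suppose that $F$ is also a modular series. Its form $f$ has only finitely many expansions at the cusps. Divide the expansion of $|f(\tau)|$ at $h/c$ by that of $f(iy)$ at $0$. For small $y$ and $Wy\le2/\sqrt3$, this gives
\begin{equation}\label{cusp}
R(\tau)=\rho_{h/c}\,W^{-k/2}\exp\Bigl(\frac{A_{h/c}/W-A}{y}\Bigr)\bigl(1+O(e^{-\varepsilon/(Wy)})\bigr).
\end{equation}
Here $\varepsilon>0$ and the implied constant depend only on $F$. The numbers $\rho_{h/c}>0$ and $A_{h/c}\in\mathbb R$ take finitely many values, and $\rho_0=1$, $A=A_0$. The form $f$ has a pole at $h/c$ exactly when $A_{h/c}>0$. For small $y$, the expansion at $0$ also gives
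\begin{equation}\label{zero}
L(z)=\frac Az-k\log z+2\pi\kappa z+\text{const}+O(e^{-\varepsilon/y})\qquad(|z-y|\le y/2).
\end{equation}

By \eqref{cusp}, the limit $R(h/c):=\lim_{y\to0}R(h/c+iy)$ exists, and
\begin{equation}\label{lim}
R(h/c)=
\begin{cases}
0&\text{if }A_{h/c}<c^2A,\\
\rho_{h/c}\,c^{-k}&\text{if }A_{h/c}=c^2A,\\
\infty&\text{if }A_{h/c}>c^2A.
\end{cases}
\end{equation}
If \eqref{weak} holds, then $F(r)\ge1$ by the maximum principle. Hence \eqref{weak} implies
\begin{equation}\label{Aineq}
A\ge0,\qquad A_{h/c}\le c^2A.
\end{equation}
Under \eqref{weak}, therefore, $F$ is holomorphic if and only if $A=0$. In that case $k>0$, because $f$ is not constant.

For an eta-quotient, the transformation law of $\eta(\tau)=q^{1/24}E(q)$ yields
\begin{equation}\label{etadata}
k=\frac12\sum_d\delta_d,\qquad A_{h/c}=-\frac{\pi}{12}w(c),\qquad \rho_{h/c}=\prod_d\gcd(c,d)^{\delta_d/2}.
\end{equation}
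The numbers $w(c)$, $c\mid N$, determine the exponents $\delta_d$, since a modular form with no zeros or poles, even at the cusps, is constant.

\section{Four Lemmas}

The first lemma treats the coefficients of $F^m$ whose index is at most a small multiple of $m$.

\begin{lemma}\label{low}
For each $K\ge2$ there is $\theta>0$ with the following property. Let $\log F=\sum_{j\ge1}b_jq^j$ have real coefficients with $|jb_j|\le K^j$. Let $\Gamma\subseteq[1,K]$ be a set of integers such that $b_g\ge1/K$ for $g\in\Gamma$, and such that $b_j=0$ outside the additive monoid $S$ generated by $\Gamma$. Then, for $0\le n\le\theta m$, the number $a^{(m)}(n)$ is strictly positive if $n\in S$, and is zero otherwise.
\end{lemma}

\begin{proof}
Choose $T>1$ so large that $\sum_{j\ge1}K^jT^{-j/(2K)}\le1/(2K)$, and put $\theta=1/(2KT)$. Write $c(n)=a^{(m)}(n)$, with $c(n)=0$ for $n<0$. Clearly $c(n)=0$ for $n\notin S$. Since $c(0)=1$, it suffices to prove that
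\begin{equation}\label{ind}
c(n)\ge T\,c(n-g)\ge0\qquad(g\in\Gamma,\ n\le\theta m).
\end{equation}
This is true for $n\le0$. Let $1\le n\le\theta m$, and assume \eqref{ind} for smaller indices. Logarithmic differentiation gives
\[
n\,c(n)=m\sum_{j\ge1}jb_j\,c(n-j).
\]
Put $\Sigma=\sum_{g\in\Gamma}c(n-g)$. The terms with $j\in\Gamma$ add up to at least $\Sigma/K$. Any other $j$ with $b_j\ne0$ is a sum $g_1+\dots+g_l$ of elements of $\Gamma$, where $l\ge2$ and $l\ge j/K$. By $l-1$ applications of \eqref{ind},
\[
0\le c(n-j)\le T^{1-l}c(n-g_1)\le T^{-j/(2K)}\Sigma .
\]
These terms therefore total at most $\Sigma/(2K)$ in absolute value. Hence $c(n)\ge m\Sigma/(2Kn)\ge T\Sigma$, which proves \eqref{ind}.
\end{proof}

\begin{lemma}\label{saddle}
For each $K\ge2$ there is $m_1(K)$ with the following property. Let $F$ be analytic in the unit disc, with real coefficients and with $F(r)>0$ for $0\le r<1$. Fix $y>0$, and suppose that $L''(y)=\sigma^2$ with $\sigma\ge2/K$. Suppose also that $L$ continues analytically along the segment $z=y-ix$, $|x|\le1/(K\sigma)$, and that
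\begin{align}
|L'''(y-ix)|&\le K\sigma^3&&(|x|\le1/(K\sigma)),\label{s1}\\
v(x+iy)&\ge K^{-1}\min(1,\sigma^2x^2)&&(|x|\le1/2),\label{s2}\\
\int_{-1/2}^{1/2}e^{-Kv(x+iy)}\,dx&\le K/\sigma.\label{s3}
\end{align}
If $m\ge m_1(K)$ and $2\pi n=-mL'(y)$, then $a^{(m)}(n)>0$.
\end{lemma}

\begin{proof}
By Cauchy's formula, $a^{(m)}(n)$ is a positive multiple of
\[
I=\sigma\sqrt m\int_{-1/2}^{1/2}\Phi(x)\,dx,\qquad
\Phi(x)=\Bigl(\frac{F(q)}{F(|q|)}\Bigr)^me^{-2\pi inx}.
\]
Put $\xi=\sigma\sqrt m\,x$, and let $m$ be large in terms of $K$. For $|\xi|\le m^{1/7}$, the choice of $n$ and \eqref{s1} give
\[
\Phi=\exp\bigl(-\xi^2/2+O(Km^{-1/14})\bigr).
\]
For $m^{1/7}\le|\xi|\le\sqrt m$, we have $|\Phi|\le e^{-\xi^2/K}$ by \eqref{s2}. On the rest of the interval $|\Phi|\le e^{-(m-K)/K}e^{-Kv}$. By \eqref{s3}, this last part contributes at most $K\sqrt m\,e^{-(m-K)/K}$ to $|I|$. So $I\to\sqrt{2\pi}$ as $m\to\infty$, at a rate that depends only on $K$.
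\end{proof}

Note that the hypotheses of Lemma \ref{saddle} persist when $K$ is increased.

We now turn to $t$-cores. For an integer $t\ge2$, put
\[
g_t(q):=\frac{q}{1-q}-\frac{tq^t}{1-q^t},\qquad D_t(\tau):=g_t(|q|)-\Re g_t(q).
\]
Expanding the logarithms, we find that
\begin{equation}\label{logC}
\log C_t(q)=\sum_{j\ge1}\frac{g_t(q^j)}{j},\qquad v_t(\tau)=\sum_{j\ge1}\frac{D_t(j\tau)}{j}.
\end{equation}
Moreover, $D_t(\tau)=D(\tau)-tD(t\tau)$, where
\begin{equation}\label{Ddef}
D(\tau):=\frac{|q|}{1-|q|}-\Re\frac q{1-q}=\frac{\coth\pi y}{2}\cdot\frac{\sin^2\pi x}{\sinh^2\pi y+\sin^2\pi x}.
\end{equation}
We know that $v_t\ge0$, because $C_t$ is positive. The next lemma shows that this holds term by term in \eqref{logC}.

\begin{lemma}\label{term}
We have $D_t(\tau)\ge0$, with equality only for $x\in\mathbb Z$. If $ty\ge1$, then $D_t(\tau)\gg D(\tau)$, with an absolute constant.
\end{lemma}

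\begin{proof}
If $tx\in\mathbb Z$, then $D_t=D$ and there is nothing to prove. So let $0<x\le1/2$ and $tx\notin\mathbb Z$. Put $s=\pi y$, $\xi=\pi x$, and
\[
\alpha(s)=\frac{2\tanh s+\sinh s\cosh s}{3s},\qquad
\beta(s)=\frac{\sinh^3s}{s^3\cosh s},\qquad
\gamma(\xi)=\frac1{\sin^2\xi}-\frac13 .
\]
By \eqref{Ddef},
\begin{equation}\label{recip}
\frac1{2D(\tau)}=s\alpha(s)+s^3\beta(s)\gamma(\xi),\qquad
\frac1{2tD(t\tau)}=s\alpha(ts)+s^3\beta(ts)\,t^2\gamma(t\xi).
\end{equation}

We first check that $t^2\gamma(t\xi)\ge\gamma(\xi)$. If $t\xi<\pi$, this holds because $\xi^2\gamma(\xi)=1+\xi^4/15+\cdots$ has nonnegative Taylor coefficients. If $t\xi>\pi$, then
\[
\gamma(\xi)\le\frac{\pi^2}{4\xi^2}\le\frac{t^2}4<\frac{2t^2}3\le t^2\gamma(t\xi).
\]

Next, the functions $3s\alpha(s)$ and $s\beta(s)^{1/3}$ vanish at $0$. Their derivatives are
\[
2\cosh^2s+2\cosh^{-2}s-1\qquad\text{and}\qquad\tfrac23\cosh^{2/3}s+\tfrac13\cosh^{-4/3}s,
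\]
and these increase strictly for $s>0$. Hence $\alpha$ and $\beta$ increase strictly, and \eqref{recip} gives $tD(t\tau)<D(\tau)$.

Finally, $\alpha(s)/\alpha(s/2)$ and $\beta(s)/\beta(s/2)$ are continuous, exceed $1$, and tend to infinity with $s$. So both are at least some $\lambda>1$ on $[\pi,\infty)$. If $ty\ge1$, it follows from \eqref{recip} that $tD(t\tau)\le D(\tau)/\lambda$.
\end{proof}

\begin{lemma}\label{unif}
Fix $y_0\ge3$. Let $t\ge2$, $0<y\le y_0$ and $H_t:=\min(t,1/y)$. Then
\begin{align}
|L_t''(z)|\ll H_t/y^2,\qquad |L_t'''(z)|&\ll H_t/y^3\qquad(|z-y|\le y/4),\label{u1}\\
v_t(x+iy)&\gg H_t\min(1,\|x\|^2/y^2),\label{u2}\\
\int_{-1/2}^{1/2}e^{-K_0v_t(x+iy)}\,dx&\ll y,\label{u3}
\end{align}
where $K_0\ge1$ and the implied constants depend only on $y_0$.
\end{lemma}

\begin{proof}
We begin with \eqref{u1}. For $\Re z>0$,
\begin{equation}\label{Ebd}
|\log E(e^{-2\pi z})|\le\sum_{j\ge1}\frac1{j(e^{2\pi j\Re z}-1)}\le\frac{\pi}{12\Re z}.
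\end{equation}
Thus $L_t(z)\ll1/y$ on the disc $|z-y|\le y/2$. By the transformation law of $\eta$, the function $L_t(z)$ differs by a linear polynomial from
\[
-\frac{t-1}2\log\frac zy+t\log E(e^{-2\pi/(tz)})-\log E(e^{-2\pi/z}).
\]
If $ty<1$, then \eqref{Ebd} shows that this is $O(t)$ on the same disc. Cauchy's estimates now give \eqref{u1}.

We next prove \eqref{u2}. By \eqref{Ddef}, $D(\tau)\gg y^{-1}\min(1,\|x\|^2/y^2)$ for $y\le y_0$. By Lemma \ref{term}, we may discard any terms from the sum for $v_t$ in \eqref{logC}. If $ty\ge1$, the first term suffices. If $ty<1$, put $J=\lceil1/(ty)\rceil$. Then $1\le tjy\le6$ for $J\le j\le3J$, and therefore
\[
v_t(\tau)\gg\frac tJ\sum_{j=J}^{3J}\min(1,t^2\|jx\|^2).
\]
We may assume that $0\le x\le1/2$. If $x\le1/(6J)$, then $t\|jx\|=tjx\ge x/y$ in every term. Otherwise, let $l$ be the least integer with $lx\ge1/6$. Then $l\le J$ and $\|lx\|\ge1/6$. For each $J\le j\le2J$, one of $\|jx\|$ and $\|(j+l)x\|$ is then at least $1/12$, so that $v_t\gg t$. This proves \eqref{u2}.

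If $ty\ge1$, then \eqref{u3} follows at once from \eqref{u2}. Suppose that $ty<1$. As in \cite[\S3]{T}, we move both $\tau$ and $t\tau$ into the fundamental domain. Let $Y(\tau)$ be the largest imaginary part in the $SL_2(\mathbb Z)$-orbit of $\tau$. The function $\Psi(\tau):=\log(y^{1/4}|\eta(\tau)|)$ is invariant, and so
\[
\Psi(\tau)=\phi(Y(\tau))+O(1),\qquad \phi(Y):=\tfrac14\log Y-\tfrac{\pi}{12}Y.
\]
We have
\[
v_t(\tau)=\bigl\{t\Psi(ity)-\Psi(iy)\bigr\}-\bigl\{t\Psi(t\tau)-\Psi(\tau)\bigr\}.
\]
The first expression in braces equals $\frac{t-1}4\log\frac1{ty}+O(t)$.

To bound the second, write $Y=Y(\tau)=y/|c\tau-h|^2=1/(Wy)$ and $Z=\max(1,Y/t)$. Then $Y(t\tau)\ge ty/|ct\tau-th|^2=Y/t$. Since $\phi$ is bounded above and decreases on $[1,\infty)$, we get $\phi(Y(t\tau))\le\phi(Z)+O(1)$. Also $tZ\ge Y\ge\frac{\sqrt3}2Z$. The second expression in braces is therefore at most $\frac{t-1}4\log Z+O(t)$, and
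\[
v_t(\tau)\ge\frac{t-1}4\log\min\Bigl(\frac1{ty},W\Bigr)-O(t)\ge\frac14\log W-O(t).
\]
In the last step we used that the minimum is at least $1$ and is $\gg W/t$. For $\|x\|\ge y$ we have $v_t\gg t$ by \eqref{u2}, and hence $v_t\gg\log W$. Thus $e^{-K_0v_t}\le W^{-3/2}$ on this range for a suitable $K_0$, and \eqref{u3} follows from \eqref{Wint}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Sufficiency}
Assume (I)--(III). By (II), $F(r)>0$ on $[0,1)$ and \eqref{Aineq} holds. Let $\Gamma$ be the minimal generating set of $S(F)$; it is finite. By (I), $a(g)>0$ for $g\in\Gamma$. The series $\log F$ is supported on $S(F)$, converges near $0$, and has coefficient $a(g)$ at each $g\in\Gamma$. So Lemma \ref{low} provides $\theta>0$ such that the assertions of the theorem hold for the coefficients with $n\le\theta m$.

Choose $y_0$ so that $|L'(y)|<2\pi\theta$ for $y\ge y_0$. Either $A>0$, or $A=0$ and $k>0$. In both cases \eqref{zero} shows that $-L'(y)\to\infty$ as $y\to0$. Hence, whenever $n>\theta m$, there is $y\le y_0$ with $2\pi n=-mL'(y)$. It remains to verify the hypotheses of Lemma \ref{saddle} for all $y\in(0,y_0]$ with a single $K$.

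\emph{Step 1: $L''(y)>0$} (compare \cite{DA}). By \eqref{vL}, $L''(y)\ge0$. Suppose that $L''(y)=0$. The function $L$ is not linear, since it tends to $0$ at infinity and $F\ne1$. So
\[
L(y+z)=L(y)+L'(y)z+bz^j+O(|z|^{j+1}),
\]
with $j\ge3$ and real $b\ne0$. Choose a nonreal $\omega$ with $b\omega^j=|b|$. By (II), $\Re L(y+s\omega)\le L(y+s\Re\omega)$ for small $s>0$. Letting $s\to0$, we get $|b|\le b(\Re\omega)^j$. This is impossible, since $|\Re\omega|<1$.

\emph{Step 2: the bound \eqref{s1}.} By \eqref{zero} and Cauchy's estimates, as $y\to0$,
\begin{equation}\label{sig}
\sigma^2\sim2A/y^3\quad\text{if }A>0,\qquad \sigma^2\sim k/y^2\quad\text{if }A=0.
\end{equation}
In the same way, $L'''(z)\ll\sigma^2/y$ for $|z-y|\le y/4$. Since $\sigma y\gg1$, this gives \eqref{s1} and $\sigma\ge2/K$ for small $y$. On a compact range of $y$, both follow from Step 1 by continuity.

\emph{Step 3: the bound \eqref{s3}.} Since $R\le1$, we need only consider small $y$. If $A=0$, then \eqref{cusp} and \eqref{Aineq} give
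\begin{equation}\label{R0}
R\ll W^{-k/2}.
\end{equation}
By \eqref{Wint} and \eqref{sig}, $\int_{-1/2}^{1/2}R^{3/k}dx\ll y\ll1/\sigma$.

If $A>0$, choose $W_0\ge2$ such that $A_{h/c}\le AW_0/2$ for all $h/c$. Then \eqref{cusp} and \eqref{Aineq} give
\begin{equation}\label{R1}
R\ll
\begin{cases}
y^{-|k|/2}e^{-A/(2y)}&\text{if }W>W_0,\\
\exp\bigl(-Au^2/(W_0y)\bigr)&\text{if }W\le W_0.
\end{cases}
\end{equation}
Only finitely many fractions modulo $1$ occur in the second case. As $dx=y\,du$, we obtain $\int_{-1/2}^{1/2}R\,dx\ll y^{3/2}\ll1/\sigma$.

\emph{Step 4: the bound \eqref{s2}.} By Step 2 and Taylor's theorem, there is $\varepsilon_0>0$, independent of $y\le y_0$, such that $v\ge\sigma^2x^2/4$ for $\sigma|x|\le\varepsilon_0$. We must show that $v$ is bounded away from $0$ on the set where
\[
0<y\le y_0,\qquad |x|\le1/2,\qquad \sigma|x|\ge\varepsilon_0 .
\]
Suppose instead that $R\to1$ along a sequence in this set. By (II) and compactness, $y\to0$. By \eqref{R0} and \eqref{R1}, $W$ stays bounded, and $u\to0$ if $A>0$. Passing to a subsequence, we may assume that $h/c$ is fixed. Then \eqref{cusp} reads
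\begin{equation}\label{Rfac}
R=(1+o(1))\,\frac{\rho_{h/c}\,c^{-k}}{(1+u^2)^{k/2}}
\exp\Bigl(\frac{A_{h/c}-c^2A}{Wy}\Bigr)\exp\Bigl(-\frac{Au^2}{(1+u^2)y}\Bigr).
\end{equation}
Both exponentials are at most $1$. Also $(1+u^2)^{-k/2}\le1+o(1)$, because either $k>0$ or $u\to0$. Since $R\to1$, we must have $A_{h/c}=c^2A$ and $\rho_{h/c}c^{-k}\ge1$. By \eqref{lim} and (III), $c=1$. As $x\to h$ and $|x|\le1/2$, we have $h=0$.

Now \eqref{Rfac} forces $u\to0$ if $A=0$, and $u^2/y\to0$ if $A>0$. Since $x=uy$, it follows from \eqref{sig} that $\sigma x\to0$ in both cases. This contradiction proves \eqref{s2}. Lemma \ref{saddle} now shows that $a^{(m)}(n)>0$ for all large $m$ and all $n>\theta m$.

\subsection*{Necessity}
Let $G=F^m\in P[q]$. For a minimal generator $g$ of $S(F)$, we have $a^{(m)}(g)=m\,a(g)\ne0$. So $a(g)>0$, which gives (I). Since $G(r)\ge1$, the function $F$ has no zero on $[0,1)$, and so $F(r)>0$ there. The triangle inequality gives $|G(q)|\le G(|q|)$, with equality only if $q^g\ge0$ for all minimal generators $g$. These have greatest common divisor $1$, and (II) follows.

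Suppose that (III) fails at $\zeta=e^{2\pi ih/c}$, where $c>1$. Write $G=\sum_{b\bmod c}G_b$, where $G_b$ collects the terms with exponent congruent to $b$. Each $q^{m\kappa}G_b$ is a linear combination of the translates $f^m(\tau+j/c)$. It is therefore a modular form of weight $mk$ on a congruence subgroup, and it is holomorphic if $f$ is. By the expansions at $0$, the limits $\pi_b=\lim_{r\to1}G_b(r)/G(r)$ exist. They satisfy
\[
\pi_b\ge0,\qquad\sum_b\pi_b=1,\qquad\Bigl|\sum_b\pi_b\zeta^b\Bigr|=R(h/c)^m=1 .
\]
Hence exactly one $\pi_b$ is nonzero.

If $F$ is holomorphic, then $G(e^{-2\pi y})\asymp y^{-mk}$ as $y\to0$. Whenever $\pi_b=0$, the form $q^{m\kappa}G_b$ must then vanish at the cusp $0$, so that $G_b(r)\to0$ as $r\to1$. Since $G_b\in P[q]$, this means that $G_b=0$. Thus $G$ is supported on a single residue class, which is the class of $0$ because $G(0)=1$. This contradicts the primitivity of $F$.

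If $F$ is an eta-quotient, take a prime $p\mid c$. Then $R(1/p)^m=|\sum_b\pi_be^{2\pi ib/p}|=1$. By \eqref{lim} and \eqref{etadata},
\[
w(p)=p^2w(1),\qquad\prod_d\Bigl(\frac{\gcd(p,d)}p\Bigr)^{\delta_d/2}=1.
\]
These two equations are \eqref{tie}. The proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorems \ref{dens} and \ref{fg}}

We identify an eta-quotient of level $N$ with its vector of exponents in $\mathbb Z^\nu$. We shall use the following consequence of Theorem \ref{main} twice. If an eta-quotient $F$ satisfies
\begin{equation}\label{test}
a(1)>0\qquad\text{and}\qquad v_F\ge v_t\ \text{ for some }t\ge2,
\end{equation}
then all large powers of $F$ are positive. Indeed, the first condition gives primitivity and (I), while (II) and (III) follow from \eqref{u2}.

\subsection*{Proof of Theorem \ref{dens}}
The function $v$ is defined for real exponents and is linear in them. So the condition $v\ge0$ defines a closed convex cone $\mathcal K\subseteq\mathbb R^\nu$. Its holomorphic lattice points are those in the hyperplane $w(1)=0$.

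The positive quotients $C_{N/d}(q^d)$, with $d\mid N$ and $d<N$, form a $\mathbb Z$-basis of the lattice in that hyperplane. Together with $1/E(q^N)$, they form a $\mathbb Z$-basis of $\mathbb Z^\nu$. Hence $\mathcal K$ has dimension $\nu$, and its section by the hyperplane has dimension $\nu-1$. We argue for $\mathcal K$; the argument for the section is identical.

If $F$ is a lattice point of $\mathcal K$, then $\delta_1\le0$, as we see by letting $q\to0$ in \eqref{weak}. Hence $F^jC_N$ satisfies \eqref{test} for every $j\ge1$, and has a positive power. It follows that the rays through positive eta-quotients are dense in $\mathcal K$.

Let $\mathcal C$ be a closed convex cone such that $\mathcal C\setminus\{0\}$ lies in the interior of $\mathcal K$. By density and compactness, there are positive eta-quotients $e_1,\dots,e_s$ that span a cone $\mathcal C'$ containing $\mathcal C\setminus\{0\}$ in its interior. Every lattice point of $\mathcal C'$ has the form
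\begin{equation}\label{decomp}
e+n_1e_1+\dots+n_se_s,\qquad n_i\in\mathbb Z_{\ge0},
\end{equation}
where $e$ runs over a fixed finite set of lattice points. Choose a lattice point $e_0$ such that each $e_0+e$ has nonnegative coordinates in the basis above. Then every lattice point of $e_0+\mathcal C'$ is a positive eta-quotient.

The set $\mathcal C\setminus(e_0+\mathcal C')$ is bounded. Hence all but finitely many lattice points of $\mathcal C$ are positive. We can choose $\mathcal C$ so that $(\mathcal K\setminus\mathcal C)\cap[-1,1]^\nu$ has arbitrarily small volume. The theorem follows on counting lattice points in dilated convex bodies. \qed

\subsection*{Proof of Theorem \ref{fg}}
For primes $p$ and $\ell$, not necessarily distinct, put
\[
B_{p,\ell}(q):=\frac{C_p^\ell(q)}{C_p(q^\ell)}=1+\ell q+\cdots.
\]
By \eqref{logC}, the function $v$ of this series is
\[
\ell\sum_{\ell\nmid j}\frac{D_p(j\tau)}j .
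\]
So (II) follows from Lemma \ref{term}. To check (III), let $x=h/c$ with $c>1$, and keep only the terms with $j\equiv1\pmod{c\ell}$ and $1\le jy\le2$. In these terms $D_p(j\tau)=D_p(h/c+ijy)$ is bounded below by a positive constant, and the sum of $1/j$ tends to $(\log2)/(c\ell)$ as $y\to0$. Hence, by Theorem \ref{main}, $B_{p,\ell}$ has a positive power.

\emph{Suppose that \textup{(iii)} holds.} If $F$ has a positive power, then it satisfies \eqref{weak}. So $\delta_1\le0$, and the rest of \eqref{lin} follows from \eqref{Aineq} and \eqref{etadata}.

Conversely, assume \eqref{lin}. We show that $F$ is a product of nonnegative rational powers of finitely many fixed eta-quotients of level $N$, each having a positive power. Removing the positive factor $E^{Nw(1)}(q^N)$ replaces $w(c)$ by $w(c)-c^2w(1)$. We may therefore assume that $w(1)=0$, that $w(c)\ge0$ for $c\mid N$, and that $\delta_1\le0$. We shall use the fact that $C_t(q^d)$ has
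\begin{equation}\label{wC}
w(c)=\frac{\gcd(c,td)^2-\gcd(c,d)^2}{d}.
\end{equation}

Let $N=p^n$. By \eqref{wC}, for $1\le j<n$ the quotient $B_{p,p}(q^{p^{j-1}})$ has $w(p^j)>0$, and has $w(c)=0$ for the other divisors $c$ of $N$. The same is true of $C_p(q^{p^{n-1}})$ with $j=n$. These $n$ quotients do what is required.

Let $N=p\ell$ with $p\ne\ell$, and use the coordinates
\[
(w_1,w_2,w_3)=\bigl(\ell^2w(p),\,p^2w(\ell),\,w(p\ell)\bigr)
\]
on the hyperplane $w(1)=0$. Put $\Delta=(p^2-1)(\ell^2-1)$. By \eqref{wC}, we have the following coordinates:
\begin{align*}
B_{p,\ell}(q)&:\ \ell\Delta\,(1,0,0),&C_p(q^\ell)&:\ \ell(p^2-1)\,(1,0,1),\\
B_{\ell,p}(q)&:\ p\Delta\,(0,1,0),&C_\ell(q^p)&:\ p(\ell^2-1)\,(0,1,1).
\end{align*}
The relation $\Delta\delta_1=w_3-w_1-w_2$ holds for these four quotients, and hence on the whole hyperplane. Our conditions thus say that $w_1,w_2,w_3\ge0$ and $w_3\le w_1+w_2$. This is the cone spanned by the four vectors above.

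We have proved the criterion \eqref{lin}. We have also found positive eta-quotients $e_1,\dots,e_s$ whose cone contains every positive eta-quotient of level $N$. Write the lattice points of this cone as in \eqref{decomp}. For each $e$, the set of tuples $(n_i)$ that give a positive quotient has finitely many minimal elements, by Dickson's lemma. The corresponding quotients, together with the $e_i$, generate the monoid. So (iii) implies (i).

Every positive eta-quotient has $w(1)\le0$, with equality exactly when it is holomorphic. Hence the factors in any factorization of a holomorphic one into positive eta-quotients are holomorphic. So (i) implies (ii).

\emph{Suppose that \textup{(iii)} fails.} Then $N=sp\ell$, with distinct primes $p,\ell$ and $s\ge2$. Put
\[
G(q):=\frac{C_p^\ell(q^\ell)}{C_p(q)}=1-q+\cdots,\qquad Q(q):=C_p(q^\ell)C_\ell(q^p)=1+O(q^2).
\]
By \eqref{wC}, $G$ has $w(1)=w(p)=w(\ell)=0$ and $w(p\ell)=\Delta$. So $G$ is holomorphic of positive weight, with $A=0$. For integers $j,J\ge1$, consider the holomorphic eta-quotient of level $N$
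\begin{equation}\label{Fj}
F(q):=C_p^2(q)\,G^j(q^s)\,Q^J(q^s).
\end{equation}
We claim that, for each $j$, there is $J$ such that
\begin{equation}\label{claim}
v_p(\tau)+j\,v_G(s\tau)+J\,v_Q(s\tau)\ge0\qquad\text{for all }\tau .
\end{equation}

Both $v_p$ and $v_Q$ are nonnegative. For $y\ge1$, Lemma \ref{term} gives $v_p(\tau)\gg e^{-2\pi y}\|x\|^2$, while the power series for $\log G$ gives $|v_G(s\tau)|\ll e^{-2\pi sy}\|x\|^2$. Since $s\ge2$, there is $y_1=y_1(j)$ such that \eqref{claim} holds for $y\ge y_1$, whatever $J$ may be.

For the remaining range it suffices to show that $v_G\ge-Cv_Q$ on $y\le sy_1$, for some constant $C$. On this range $v_G$ is bounded below, by \eqref{cusp} for small $y$ and by continuity elsewhere. By \eqref{u1}, $|v_G|\ll\|x\|^2/y^2$ for $\|x\|\le y/4$. Therefore
\[
v_G(\tau)\ge-C'\min(1,\|x\|^2/y^2).
\]
On the other hand, $\|x\|\ll\|px\|+\|\ell x\|$, since $p$ and $\ell$ are coprime. So \eqref{u2} gives
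\[
v_Q(\tau)=v_p(\ell\tau)+v_\ell(p\tau)\gg\min(1,\|x\|^2/y^2).
\]
This proves \eqref{claim}.

With this $J$, the quotient \eqref{Fj} has $a(1)=2$ and $v_F\ge v_p$. By \eqref{test}, all its large powers are positive. But the coefficient of $q^s$ in $F^m$ is
\[
[q^s]\,C_p^{2m}(q)-mj,
\]
and this is negative for all $m\le M$ once $j$ is large enough. This proves the last assertion of the theorem.

Finally, suppose that (ii) held at this level, with generators $e_1,\dots,e_n$. Each $F$ just constructed would lie in their cone. By Carath\'eodory's theorem, it would be a nonnegative combination of linearly independent $e_i$. By Cramer's rule, the coefficients would have a common denominator bounded in terms of $e_1,\dots,e_n$ alone. Thus $F^m$ would be positive for some bounded $m$, which is false for large $M$. So (ii) implies (iii). \qed

\section{Proof of Theorem \ref{kraft}}

If the quotient in \eqref{kr} is positive, then $w(1)=\sum1/d_i-m\le0$, by \eqref{Aineq} and \eqref{etadata}.

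Conversely, let $\sum1/d_i\le m$. Put $C_\infty:=1/E$ and $H_\infty:=1/y$. Since $C_t\to C_\infty$ locally uniformly, Lemma \ref{unif} also holds for $t=\infty$. The quotient in \eqref{kr} equals $F^m$, where
\[
F=\prod_{2\le t\le\infty}C_t^{\lambda_t},\qquad
\lambda_t=\frac{\#\{i:d_i=t\}}{tm}\quad(t<\infty),\qquad
\lambda_\infty=1-\frac1m\sum_i\frac1{d_i}.
\]
The $\lambda_t$ are nonnegative and add up to $1$. We apply Lemmas \ref{low} and \ref{saddle} to $F$. All constants below are absolute.

Let $\sigma_1$ denote the sum of divisors function, extended by $0$ to nonintegers. The coefficient of $q^j$ in $\log C_t$ is $(\sigma_1(j)-t^2\sigma_1(j/t))/j$, where the second term is absent for $t=\infty$. As $\sigma_1(n)\le n^2$, the coefficients of $\log F$ satisfy $b_1=1$ and $|jb_j|\le j^2\le3^j$. Lemma \ref{low}, with $K=3$ and $\Gamma=\{1\}$, gives $a^{(m)}(n)>0$ for $n\le\theta m$. The same bound on $b_j$ gives $y_0\ge3$ such that $|L'(y)|<2\pi\theta$ for $y\ge y_0$.

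Let $y\le y_0$, and put $H=\sum\lambda_tH_t$, so that $H\ge1/y_0$. We average the estimates of Lemma \ref{unif} with the weights $\lambda_t$, using the convexity of the exponential function for \eqref{u3}. This shows that \eqref{u1}--\eqref{u3} hold for $F$, with $H$ in place of $H_t$. From \eqref{u1}, \eqref{u2} and \eqref{vL}, we get
\[
\sigma^2=L''(y)\asymp H/y^2 .
\]
In particular, $-L'(y)\to\infty$ as $y\to0$. So for each $n>\theta m$ there is $y\le y_0$ with $2\pi n=-mL'(y)$.

We have $\sigma\gg1$, $\sigma y\gg1$ and $H/y^3\ll\sigma^3$, so that \eqref{u1} gives \eqref{s1}. Since $H\min(1,x^2/y^2)\gg\min(1,\sigma^2x^2)$, the bound \eqref{u2} gives \eqref{s2}. Lastly, we split the integral at $|x|=y$. By \eqref{u2} and \eqref{u3}, there is $c_0>0$ such that
\[
\int_{-1/2}^{1/2}e^{-2K_0v}\,dx\le\int_{-\infty}^\infty e^{-c_0Hx^2/y^2}\,dx+e^{-c_0H}\int_{-1/2}^{1/2}e^{-K_0v}\,dx\ll\frac{y}{\sqrt H}\ll\frac1\sigma .
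\]
This gives \eqref{s3}. Thus Lemma \ref{saddle} applies with an absolute $K$. For $m\ge m_0:=m_1(K)$, we conclude that $a^{(m)}(n)>0$ for all $n\ge0$. \qed

\section{Concluding Remarks}

The levels that occur for $7$-cores lie on both sides of the boundary drawn by Theorem \ref{fg}. Write $\psi(q)=C_2(q)$ and $\varphi(-q)=E^2(q)/E(q^2)$. An eta-quotient of level $14$ has a positive power exactly when it is a product of nonnegative rational powers of
\[
\frac{\psi^7(q)}{\psi(q^7)},\qquad\frac{\varphi^7(-q^7)}{\varphi(-q)},\qquad\psi(q^7),\qquad\frac{E^7(q^{14})}{E(q^2)},\qquad\frac1{E(q^{14})}.
\]
At level $28$, where the $7$-cores of BG-rank $-1$ and $2$ are counted, there is no such finite list. For $s=p=2$ and $\ell=7$, the series $G$ in \eqref{Fj} is $\psi^7(q^7)/\psi(q)$. This quotient appears in the modular equation of degree seven on which \cite[\S4]{BY} is based.

Two questions remain open here. First, Theorem \ref{main} does not decide the case of a modular series that has a pole and satisfies (I) and (II) but not (III). For eta-quotients, the undecided cases all satisfy \eqref{tie} for some prime $p$. Second, we have not computed the constant in Theorem \ref{kraft}. In view of the positivity of $C_t$ and of \eqref{bgex}, it is natural to ask whether one can take $m_0=1$. This would imply, for example, that
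\[
\frac{E(q^2)E(q^3)E(q^7)E(q^{42})}{E(q)}\in P[q].
\]

\end{document}
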